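\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\rn}{\RRR^n}
\newcommand{\rp}{\RRR_{\geq 0}}
\newcommand{\e}{\varepsilon}
\newcommand{\rhox}{\varrho_X}
\newcommand{\hs}{H_*}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[A direct proof of the approximation theorem]{A direct proof of the approximation theorem\\ for function-geometric multifiltrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

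\begin{document}

\begin{abstract}
How much topology does it take to recover the persistent homology of an $\rn$-valued function from a finite sample of its domain? Andr\'e, Li, Loiseaux and Oudot showed that filtered \v{C}ech complexes, and nested pairs of filtered Rips complexes, achieve this on compact geodesic spaces of positive convexity radius. Their proof combines the persistent Nerve Lemma with several diagram chases. We give a short, self-contained proof, with the same hypotheses and constants, that uses neither. The interleavings are induced by two continuous maps, which serve all scales and all levels of the function at once, and the interleaving identities are obtained by moving points along geodesics and line segments. From algebraic topology we need only that homology is a homotopy-invariant functor. The proof also covers noisy input, and it shows that the Rips scales $(\delta,2\delta)$ can be replaced by $(\delta,\delta+\e)$, where $\e$ is the sampling error.
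\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Context}
Suppose that a function $f\colon X\to\rn$ on a compact geodesic space is observed only on a finite $\e$-sample $P$, whose pairwise distances are available. One wants to estimate the persistence module $\hs(f)$ formed by the homology of the sublevel sets of $f$. For $n=1$ and $f$ Lipschitz, Chazal, Guibas, Oudot and Skraba~\cite{CGOS} did this by filtering the Rips complexes $\RR^\delta(P)\subseteq\RR^{2\delta}(P)$ by the values of $f$ and taking the image of the map induced in homology.

Andr\'e, Li, Loiseaux and Oudot~\cite{ALLO} extended the guarantee to every $n$ and every modulus of continuity~$\omega$. If $2\e\leq\delta<\rhox/2$, where $\rhox$ is the convexity radius, then the image is $\omega(2\delta)$-interleaved with $\hs(f)$. They proved similar bounds for offsets and \v{C}ech complexes, and they showed that the interleavings can be chosen compatibly as $\delta$ varies. We call these statements together the \emph{approximation theorem}. Their proof starts from an elementary comparison of sublevel sets with offsets, and then uses four ingredients:
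\begin{enumerate}
\item the contractibility of convex sets, derived from the Arzel\`a--Ascoli theorem \cite[Appendix~D]{ALLO};
\item the Nerve Lemma \cite[Corollary~4G.3]{Hatcher}, whose textbook proof passes through the homotopy colimit of a cover, together with its persistent version \cite{CO,CGOS};
\item two diagram chases, which give the interleaving identities at a fixed scale \cite[Section~4]{ALLO};
\item two further diagrams, which give compatibility between scales \cite[Section~5]{ALLO}.
\end{enumerate}

\subsection*{Contributions}
We prove the whole approximation theorem (Theorems~\ref{thm:fixed} and~\ref{thm:varying}) by comparing the complexes with $X$ directly. A partition of unity gives a map $\varphi$ from $X$ to the smallest \v{C}ech complex involved. Coning along geodesics gives a map $\psi$ from the largest one back to $X$. We need a single property of $\psi$: a point of the $\delta$-\v{C}ech complex is sent within distance $\delta$ of some vertex of its supporting simplex.

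This property yields explicit homotopies from $\psi\varphi$ and $\varphi\psi$ to inclusions, which take the place of (2) and~(3). Ingredient~(4) disappears, because restrictions of a fixed map commute with inclusions. Of~(1) there remains a short proof that a unique geodesic depends continuously on its endpoints. We never identify the homology of a complex with that of an offset, and we invert no isomorphism.

The same argument gives the noise bounds of~\cite{ALLO} (Propositions~\ref{prop:values} and~\ref{prop:distances}). Since the homotopies are explicit, one can also see that they do not need all the room in $\RR^{2\delta}(P)$. This leads to an estimator with smaller complexes, a wider range of scales and a bound of $\omega(\delta+\e)$ (Proposition~\ref{prop:gap}). The statistical and algorithmic parts of~\cite{ALLO} are not treated here.

\subsection*{Connection to nerve theorems and Rips reconstruction}
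Our tools are classical. Comparing a space with a nerve through a partition of unity and an inductively built reverse map goes back to Weil~\cite{Weil}. As we recall it, so does the device of joining a point of the nerve to its image by two segments that meet in a common face. Geodesic coning was used by Hausmann~\cite{Hausmann} to map Rips complexes to manifolds. Bauer, Kerber, Roll and Rolle \cite[Theorem~B and the preceding example]{BKRR} obtain a map from the nerve that is natural in the radius by sending barycenters to centers of smallest enclosing balls. They do this for closed Euclidean balls, and $\psi$ is a geodesic counterpart of their map. The inclusions between \v{C}ech and Rips complexes are used as in \cite{CO,CGOS,ALLO}, and our short treatment of offsets is that of \cite{CGOS,ALLO}. What we add is the observation that one pair of maps and one distance estimate suffice for all the remaining interleavings.

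A different approach is due to Oudot and Waas~\cite{OW}. Using metric thickenings and a stability theorem, they show that a single filtered Rips complex approximates the persistent homotopy type of a Lipschitz function. They assume an upper curvature bound, which is not among the hypotheses of the approximation theorem.

\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes the definitions and Section~\ref{sec:results} states the results. The approximation theorem is proved in Section~\ref{sec:proof}, and its variants in Section~\ref{sec:variants}.

\section{Background}\label{sec:background}
The symbol $\hs$ stands for singular homology in a fixed degree, over a fixed field.

\subsection*{Persistence modules and interleavings}
Let $I\subseteq\rp$ be an interval, and order $I\times\rn$ coordinatewise. A \emph{persistence module} over $I\times\rn$ is a functor from this poset to vector spaces. Put $\one=(1,\dots,1)\in\rn$. For $\eta\geq0$, a \emph{vertical $\eta$-interleaving} between modules $M$ and $N$ consists of linear maps
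\[
\Phi\colon N_{(\delta,\x)}\to M_{(\delta,\x+\eta\one)},\qquad
\Psi\colon M_{(\delta,\x)}\to N_{(\delta,\x+\eta\one)}
\qquad(\delta\in I,\ \x\in\rn)
\]
that commute with the structure maps, in both $\delta$ and $\x$, and whose composites $\Psi\Phi$ and $\Phi\Psi$ are structure maps. When $I$ is a single point, this is an \emph{ordinary $\eta$-interleaving} of modules over $\rn$.

\subsection*{Geodesic metric spaces}
A metric space $(X,d)$ is \emph{geodesic} if any two points $y,y'$ are joined by a path of length $d(y,y')$, called a \emph{shortest path}. We regard such paths up to reparametrization. The open ball $B(y,\delta)$ is \emph{convex} if any two of its points are joined by exactly one shortest path in $X$, and that path stays in the ball. The \emph{convexity radius} $\rhox\in[0,\infty]$ is the infimum of the radii of non-convex balls, so every ball of radius less than $\rhox$ is convex.

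A finite set $P\subseteq X$ is an \emph{$\e$-sample} if every point of $X$ is at distance less than $\e$ from a point of $P$. Given a non-decreasing $\omega\colon\rp\to\rp$, a function $f\colon X\to\rn$ is \emph{$\omega$-continuous} if $\|f(y)-f(y')\|_\infty\leq\omega(d(y,y'))$ for all $y,y'$. In~\cite{ALLO}, $\omega$ is also subadditive and tends to $0$ at $0$; we will not need this.

\subsection*{Offsets and complexes}
For $Q\subseteq P$, the \emph{offset} $\OO^\delta(Q)$ is the union of the balls $B(p,\delta)$ with $p\in Q$. A non-empty set $\sigma\subseteq Q$ is a simplex of the \emph{\v{C}ech complex} $\CC^\delta(Q)$ if $\sigma\subseteq B(y,\delta)$ for some $y\in X$. It is a simplex of the \emph{Rips complex} $\RR^\delta(Q)$ if $d(p,q)<\delta$ for all $p,q\in\sigma$. Taking $y$ to be a vertex gives the first inclusion below, and the triangle inequality gives the second:
\begin{equation}\label{eq:cech-rips}
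\RR^\delta(Q)\subseteq\CC^\delta(Q)\subseteq\RR^{2\delta}(Q).
\end{equation}

We identify a complex with its geometric realization. This is the set of vectors $z\in\rp^P$ with $\sum_p z_p=1$ whose \emph{support} $\supp z=\{p\mid z_p>0\}$ is a simplex. The segment $[z,z']$ thus lies in the complex whenever $\supp z\cup\supp z'$ is a simplex. For non-zero $u\in\rp^P$ we write $\langle u_p\rangle_{p\in P}=u/\sum_p u_p$, and for $t\in\RRR$ we write $t_+=\max(t,0)$.

\section{Problem statement and main results}\label{sec:results}
From now on, $X$ is a compact geodesic space, $f\colon X\to\rn$ is $\omega$-continuous, and $P$ is a finite $\e$-sample of $X$, with $\e>0$. Put
\[
\FF_\x=\{y\in X\mid f(y)\leq\x\},\qquad P_\x=P\cap\FF_\x .
\]
The target is the module $\hs(f)\colon\x\mapsto\hs(\FF_\x)$. The estimators $\hs(\OO^\bullet)$, $\hs(\CC^\bullet)$ and $\hs(\RR^{\bullet\to2\bullet})$ are the modules over $\rp\times\rn$ whose values at $(\delta,\x)$ are, respectively,
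\[
\hs(\OO^\delta(P_\x)),\qquad \hs(\CC^\delta(P_\x)),\qquad
\im\bigl(\hs(\RR^\delta(P_\x))\to\hs(\RR^{2\delta}(P_\x))\bigr).
\]
All structure maps are induced by inclusions. Writing $\delta$ in place of $\bullet$ denotes the restriction to $\{\delta\}\times\rn$.

\subsection{Estimating $\hs(f)$ at a fixed scale}
When $\e$ is known, it suffices to work with one value of $\delta$.

\begin{theorem}[{\cite[Theorem~3.2]{ALLO}}]\label{thm:fixed}
The module $\hs(f)$ admits:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item an ordinary $\omega(\delta)$-interleaving with $\hs(\OO^\delta)$, if $\e\leq\delta$;
\item an ordinary $\omega(\delta)$-interleaving with $\hs(\CC^\delta)$, if $\e\leq\delta<\rhox$;
\item an ordinary $\omega(2\delta)$-interleaving with $\hs(\RR^{\delta\to2\delta})$, if $2\e\leq\delta<\rhox/2$.
\end{enumerate}
\end{theorem}

\subsection{Estimating $\hs(f)$ across scales}
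To keep $\delta$ as a parameter, extend the target to the module $N$ given by $N_{(\delta,\x)}=\hs(\FF_\x)$, with identity maps in the direction of $\delta$. This is the left Kan extension denoted by $\mathrm{Lan}_\iota\hs(f)$ in~\cite{ALLO}.

\begin{theorem}[{\cite[Theorem~3.6]{ALLO}}]\label{thm:varying}
The module $N$ admits:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item a vertical $\omega(\delta_0)$-interleaving with $\hs(\OO^\bullet)$ over $[\e,\delta_0]\times\rn$, if $\e\leq\delta_0$;
\item a vertical $\omega(\delta_0)$-interleaving with $\hs(\CC^\bullet)$ over $[\e,\delta_0]\times\rn$, if $\e\leq\delta_0<\rhox$;
\item a vertical $\omega(2\delta_0)$-interleaving with $\hs(\RR^{\bullet\to2\bullet})$ over $[2\e,\delta_0]\times\rn$, if $2\e\leq\delta_0<\rhox/2$.
\end{enumerate}
\end{theorem}

Restricting to $\{\delta_0\}\times\rn$ gives Theorem~\ref{thm:fixed}, so only Theorem~\ref{thm:varying} needs a proof.

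\subsection{Noisy input and smaller complexes}
The next two statements are \cite[Propositions~3.10--3.13]{ALLO}. Here too, the fixed-scale versions follow by restriction.

\begin{proposition}\label{prop:values}
Let $\tilde f\colon P\to\rn$ satisfy $\|\tilde f(p)-f(p)\|_\infty\leq\zeta$ for all $p\in P$. If the estimators are built from the sublevel sets of $\tilde f$, then Theorem~\ref{thm:varying} holds with $\zeta$ added to each bound.
\end{proposition}

\begin{proposition}\label{prop:distances}
Let $\kappa>0$ and $\lambda=1+4\e/\kappa$. Let $\tilde d$ be a symmetric function on $P\times P$ such that $d/\kappa\leq\tilde d\leq1+\lambda d/\kappa$, and write $\tilde\RR$ for Rips complexes defined by $\tilde d$. Put $\delta_1=1+2\lambda\e/\kappa$, let $\delta_0\geq\delta_1$, and suppose that $r=\kappa(1+2\lambda\delta_0)<\rhox$. Then, over $[\delta_1,\delta_0]\times\rn$, the module $N$ is vertically $\omega(r)$-interleaved with
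\[
(\delta,\x)\mapsto\im\bigl(\hs(\tilde\RR^\delta(P_\x))\to\hs(\tilde\RR^{1+2\lambda\delta}(P_\x))\bigr).
\]
\end{proposition}

Our proof also shows that the ratio $2$ between the Rips scales can be lowered.

\begin{proposition}\label{prop:gap}
Let $\delta_0\geq 2\e$, and let $s\colon[2\e,\delta_0]\to[0,\rhox)$ be non-decreasing with $s(\delta)\geq\delta+\e$ for all~$\delta$. Then, over $[2\e,\delta_0]\times\rn$, the module $N$ is vertically $\omega(s(\delta_0))$-interleaved with
\[
(\delta,\x)\mapsto\im\bigl(\hs(\RR^\delta(P_\x))\to\hs(\RR^{s(\delta)}(P_\x))\bigr).
\]
\end{proposition}

For instance, $s(\delta)=3\delta/2$ is allowed whenever $\delta_0<2\rhox/3$, and this choice requires no knowledge of $\e$. For closed Riemannian manifolds without a function, a similar additive gap between the scales can already be obtained by combining \cite{Hausmann} with the stability results of~\cite{CdSO}.

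\section{Proof of Theorem~\ref{thm:varying}}\label{sec:proof}
Let $r=\delta_0$ in cases (i) and (ii), and $r=2\delta_0$ in case (iii). Write $\x^+=\x+\omega(r)\one$ and $\x^{++}=\x+2\omega(r)\one$. The function $f$ enters the proof only through the following consequence of $\omega$-continuity. For $y\in X$ and $p\in P$ with $d(y,p)<r$,
\begin{equation}\label{eq:levels}
y\in\FF_\x\ \Longrightarrow\ p\in P_{\x^+},
\qquad\qquad
p\in P_\x\ \Longrightarrow\ y\in\FF_{\x^+}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:varying}\,(i)]
Let $\delta\in[\e,r]$. Since $P$ is an $\e$-sample, \eqref{eq:levels} gives $\FF_\x\subseteq\OO^\delta(P_{\x^+})$ and $\OO^\delta(P_\x)\subseteq\FF_{\x^+}$. Inclusions commute with one another, so applying $\hs$ gives the interleaving.
\end{proof}

In the two remaining cases we have $\e\leq r<\rhox$, so all balls of radius at most $r$ are convex.

\subsection{Two maps}
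Let $D\subseteq X\times X$ be the set of pairs joined by exactly one shortest path. For $(y,y')\in D$ and $t\in[0,1]$, let $g(y,y',t)$ be the point of that path at distance $t\,d(y,y')$ from $y$.

\begin{lemma}\label{lem:geodesic}
The map $g\colon D\times[0,1]\to X$ is continuous.
\end{lemma}
\begin{proof}
The point $g(y,y',t)$ is the only solution $w$ of
\[
d(y,w)=t\,d(y,y'),\qquad d(w,y')=(1-t)\,d(y,y').
\]
Indeed, for any solution, shortest paths from $y$ to $w$ and from $w$ to $y'$ concatenate to the shortest path from $y$ to $y'$. So the graph of $g$ is closed in $D\times[0,1]\times X$, and a map into a compact space with closed graph is continuous.
\end{proof}

\begin{lemma}\label{lem:psi}
There is a continuous map $\psi\colon\CC^r(P)\to X$ such that, for all $\delta\leq r$ and $z\in\CC^\delta(P)$,
\begin{equation}\label{eq:near}
d(p,\psi(z))<\delta\quad\text{for some }p\in\supp z.
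\end{equation}
\end{lemma}
\begin{proof}
Send each vertex $p$ to the point $p\in X$, and proceed by induction on dimension. Let $\sigma$ be a simplex on whose boundary $\psi$ is defined and satisfies~\eqref{eq:near}. By compactness, choose $c\in X$ minimizing $\max_{p\in\sigma}d(p,c)$.

Let $w\in\partial\sigma$, and take any $\delta\leq r$ such that $\sigma$ is a simplex of $\CC^\delta(P)$, for instance $\delta=r$. By induction, $\psi(w)\in B(p,\delta)$ for some vertex $p$ of $\sigma$. By minimality, $c\in B(p,\delta)$ too. This ball is convex, so $(\psi(w),c)\in D$ and the shortest path between these points stays in $B(p,\delta)$. With $b$ the barycenter of $\sigma$, set
\[
\psi\bigl((1-t)w+tb\bigr)=g(\psi(w),c,t),\qquad w\in\partial\sigma,\ t\in[0,1].
\]
The right-hand side is continuous in $(w,t)$, equals $\psi(w)$ at $t=0$, and is constant at $t=1$. It therefore extends $\psi$ continuously to $\sigma$, which is the cone on $\partial\sigma$ with apex $b$. The formula does not involve $\delta$ or $p$. For $t>0$ the point $(1-t)w+tb$ has $p$ in its support and is sent into $B(p,\delta)$, so \eqref{eq:near} is preserved.
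\end{proof}

In the other direction, define
\[
\varphi\colon X\to\CC^\e(P),\qquad \varphi(y)=\bigl\langle(\e-d(p,y))_+\bigr\rangle_{p\in P}.
\]
The support of $\varphi(y)$ is $P\cap B(y,\e)$, which is non-empty, so $\varphi$ is well defined and continuous. From \eqref{eq:levels} and~\eqref{eq:near} we get
\begin{equation}\label{eq:filtered}
\varphi(\FF_\x)\subseteq\CC^\e(P_{\x^+}),\qquad\qquad
\psi(\CC^r(P_\x))\subseteq\FF_{\x^+}.
\end{equation}

\subsection{Two homotopies}
Both composites can be deformed to inclusions without raising the level any further.

\begin{lemma}\label{lem:homotopies}
For $\x\in\rn$ and $\delta\in[\e,r]$, each of the following maps is homotopic to the inclusion:
\[
\textnormal{(a)}\ \ \psi\varphi\colon\FF_\x\to\FF_{\x^{++}},\qquad\qquad
\textnormal{(b)}\ \ \varphi\psi\colon\CC^\delta(P_\x)\to\CC^\delta(P_{\x^{++}}).
\]
\end{lemma}
\begin{proof}
(a) Let $y\in\FF_\x$. Apply \eqref{eq:near} to $\varphi(y)$ at scale $\e$. This gives $p\in P$ such that the convex ball $B(p,\e)$ contains both $y$ and $\psi\varphi(y)$. By~\eqref{eq:levels}, $p\in P_{\x^+}$ and $B(p,\e)\subseteq\FF_{\x^{++}}$. So $(y,t)\mapsto g(y,\psi\varphi(y),t)$ is the required homotopy.

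(b) For $z\in\CC^\delta(P_\x)$, discard the vertices that are far from $\psi(z)$ by setting
\[
\theta(z)=\bigl\langle z_p\,(\delta-d(p,\psi(z)))_+\bigr\rangle_{p\in P}.
\]
By \eqref{eq:near} some weight is positive, so $\theta$ is well defined and continuous. Move $z$ along the two segments
\begin{equation}\label{eq:segments}
z\ \longrightarrow\ \theta(z)\ \longrightarrow\ \varphi\psi(z).
\end{equation}
On the first segment all supports lie in $\supp z$. On the second they lie in $B(\psi(z),\delta)$, because $\e\leq\delta$. All the vertices involved belong to $P_{\x^{++}}$, by~\eqref{eq:filtered}. Both segments therefore lie in $\CC^\delta(P_{\x^{++}})$, and their endpoints depend continuously on $z$.
\end{proof}

\subsection{The interleaving}
The \v{C}ech and Rips estimators can now be handled together.

\begin{proof}[Proof of Theorem~\ref{thm:varying}\,(ii) and (iii)]
In case (ii), let $\KK^\delta=\LL^\delta=\CC^\delta$ for $\delta\in[\e,\delta_0]$. In case (iii), let $\KK^\delta=\RR^\delta$ and $\LL^\delta=\RR^{2\delta}$ for $\delta\in[2\e,\delta_0]$. In both cases the estimator is
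\[
M_{(\delta,\x)}=\im\bigl(\hs(\KK^\delta(P_\x))\to\hs(\LL^\delta(P_\x))\bigr),
\]
and \eqref{eq:cech-rips} gives, for every $Q\subseteq P$,
\begin{equation}\label{eq:chain}
\CC^\e(Q)\subseteq\KK^\delta(Q)\subseteq\CC^\delta(Q)\subseteq\LL^\delta(Q)\subseteq\CC^r(Q).
\end{equation}
By \eqref{eq:filtered} and \eqref{eq:chain}, our two maps restrict to
\[
\varphi\colon\FF_\x\to\KK^\delta(P_{\x^+})\subseteq\LL^\delta(P_{\x^+}),\qquad\qquad
\psi\colon\LL^\delta(P_\x)\to\FF_{\x^+}.
\]
In homology, the first induces $\Phi\colon N_{(\delta,\x)}\to M_{(\delta,\x^+)}$, and the second induces $\Psi\colon M_{(\delta,\x)}\to N_{(\delta,\x^+)}$ by restriction. These commute with all structure maps, because the same $\varphi$ and $\psi$ are used for every $(\delta,\x)$.

By Lemma~\ref{lem:homotopies}(a), $\Psi\Phi$ is a structure map of $N$. Any element of $M_{(\delta,\x)}$ is represented by a cycle $\xi$ in $\KK^\delta(P_\x)\subseteq\CC^\delta(P_\x)$, and $\Phi\Psi$ sends it to the class of $\varphi\psi(\xi)$. By Lemma~\ref{lem:homotopies}(b), this cycle is homologous to $\xi$ in $\CC^\delta(P_{\x^{++}})$, hence in $\LL^\delta(P_{\x^{++}})$. So $\Phi\Psi$ is a structure map of $M$.
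\end{proof}

\section{Proofs of Propositions~\ref{prop:values}, \ref{prop:distances} and~\ref{prop:gap}}\label{sec:variants}
Each statement requires changing one step of Section~\ref{sec:proof}.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Redefine $P_\x=\{p\in P\mid\tilde f(p)\leq\x\}$ and $\x^+=\x+(\omega(r)+\zeta)\one$. Then \eqref{eq:levels} still holds, and no other relation between the sets $P_\x$ and $\FF_\x$ was used.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distances}]
Take $\KK^\delta=\tilde\RR^\delta$ and $\LL^\delta=\tilde\RR^{1+2\lambda\delta}$. For every $t>0$, the bounds on $\tilde d$ and \eqref{eq:cech-rips} give $\tilde\RR^t(Q)\subseteq\CC^{\kappa t}(Q)$ and $\CC^t(Q)\subseteq\tilde\RR^{1+2\lambda t/\kappa}(Q)$. Hence, as in \cite[Remark~4.2]{ALLO}, for $\delta\in[\delta_1,\delta_0]$ the chain \eqref{eq:chain} holds with $\CC^{\kappa\delta}(Q)$ as its middle term. Since $\e\leq\kappa\delta\leq r$, we conclude as before, applying Lemma~\ref{lem:homotopies}(b) at scale $\kappa\delta$.
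\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take $\KK^\delta=\RR^\delta$, $\LL^\delta=\RR^{s(\delta)}$ and $r=s(\delta_0)$. Then $\KK^\delta(Q)\subseteq\LL^\delta(Q)$, and the only inclusion of \eqref{eq:chain} that may fail is $\CC^\delta(Q)\subseteq\LL^\delta(Q)$. Its role was to keep the homotopy \eqref{eq:segments} inside $\LL^\delta(P_{\x^{++}})$ for $z\in\KK^\delta(P_\x)$, and we check this directly.

The first segment stays in the simplex $\supp z$. The second has its supports in $\supp\theta(z)\cup\supp\varphi\psi(z)$. Two points of $\supp\theta(z)\subseteq\supp z$ are less than $\delta$ apart. Two points of $\supp\varphi\psi(z)$ are less than $2\e\leq\delta$ apart. A point of the first set and a point of the second are less than $\delta+\e$ apart, by the triangle inequality through $\psi(z)$. The union is therefore a simplex of $\RR^{\delta+\e}(P_{\x^{++}})\subseteq\LL^\delta(P_{\x^{++}})$.
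\end{proof}

\end{document}
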